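\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cf}{\mathcal F}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cu}{\mathcal U}
\newcommand{\cw}{\mathcal W}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cp}{\mathfrak P}
\newcommand{\bK}{\mathbb K}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pres}{\mathbf{Pres}}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator*{\colim}{colim}

\title[Compactness, powerful images, and tameness]{Compactness, powerful images, and tameness:\\ a short proof}
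\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E55, 18C35; Secondary 03C20, 03C48, 03C75}
\keywords{strongly compact cardinals, accessible categories, abstract elementary classes, Galois types}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boney and Lieberman that characterizes partial strong compactness by closure of powerful images of accessible functors and by tameness of abstract elementary classes. The proof uses no syntactic presentation of accessible categories, and it replaces the Boney--Unger class by the class of sets with a multivalued binary operation. The original statement needs two corrections, which we justify by counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

A number of local-to-global principles in algebra and model theory depend on large cardinals. If $\kappa$ is strongly compact, for instance, an abelian group is free as soon as its subgroups of size less than $\kappa$ are free. Makkai and Par\'e \cite[\S5.5]{MP} found the categorical form of this fact: the \emph{powerful image} of an accessible functor, which consists of the subobjects of its values, is closed under $\kappa$-directed colimits for every sufficiently large strongly compact $\kappa$. Brooke-Taylor and Rosick\'y \cite{BTR} showed that almost strong compactness is enough.

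The model-theoretic counterpart is \emph{tameness}, the property that Galois types in an abstract elementary class (AEC) are determined by their small restrictions. Boney \cite{Bon} derived tameness from strong compactness, and Lieberman and Rosick\'y \cite{LR} derived it from closure of powerful images. Boney and Unger \cite{BU}, extending a construction of Shelah \cite{Sh}, recovered the large cardinals from tameness. (For recent non-tame classes of abelian groups, see \cite{HMW}.)

Boney and Lieberman \cite[Theorem 5.3]{BL} assembled these results into a level-by-level equivalence. For inaccessible $\delta\le\kappa$ and a $\kappa$-closed strong limit $\theta$, it relates three properties:
\begin{itemize}
\item $(\delta,{<}\theta)$-compactness of $\kappa$;
\item closure of the powerful images of functors below $\delta$ under $\kappa$-directed colimits of size less than $\theta$;
\item $({<}\kappa,{<}\theta)$-tameness of the AECs with L\"owenheim--Skolem number below $\delta$.
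\end{itemize}
We prove this equivalence from the basic facts about ultrafilters, accessible categories and AECs, shortening its two long steps.

The first is the step from compactness to powerful images. In \cite{BTR} and \cite{BL} one builds an auxiliary category of monomorphisms, estimates its index of accessibility, axiomatizes it in an infinitary logic, and applies compactness to the diagram of a structure. We keep the underlying idea of \cite{MP,BTR}, which is to embed a colimit in an ultraproduct. But we construct the ultraproduct directly in the domain of the functor, as one directed colimit. The embedding then comes from a calculation with hom-sets.

The second is the step from tameness to compactness, which \cite{BL} quotes from \cite{BU}. That proof uses an intermediate combinatorial principle and a three-sorted class in an infinite language that encodes a group action. We keep Shelah's idea of playing even finite sets against odd ones, and the device from \cite{BS} of attaching a structure to a point so that isomorphism becomes equality of types. Our class, however, has a single ternary relation and a single cardinality condition, and amalgamation in it is union. The whole implication takes about a page.

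The remaining step, from powerful images to tameness, is the argument of \cite{LR}. We include it, in a form that does not assume amalgamation.

The statement in \cite{BL} cannot be proved exactly as printed. First, the domain of the functor must be bounded as well as its codomain, since otherwise the closure property is refutable in ZFC (Example~\ref{exdomain}). Second, tameness below $\delta$ gives $(\sigma^+,{<}\theta)$-compactness for every $\sigma<\delta$, and this is also what the argument in \cite{BL} yields. We show that $(\delta,{<}\theta)$-compactness follows unless $\delta$ is a non-measurable limit of measurables, and that in this case it can fail (Example~\ref{exalmost}). Theorem~\ref{main} is the corrected statement, and Remark~\ref{compare} compares it with the printed one.

Section~\ref{prelim} fixes terminology. Sections~\ref{secimage}, \ref{sectame} and \ref{seccompact} prove the three implications, and Section~\ref{secmain} combines them. The counterexamples are in Section~\ref{secfurther}.

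\section{Preliminaries}\label{prelim}

We begin with the large cardinals. Filters are proper, and the pieces of a partition are nonempty. The \emph{cone filter} of a $\kappa$-directed poset $I$ is generated by the sets $\{i\in I: i\ge j\}$ for $j\in I$. It is $\kappa$-complete. A cardinal $\theta$ is \emph{$\kappa$-closed} if $\nu^{<\kappa}<\theta$ for all $\nu<\theta$. For a strong limit $\theta$ this just means that $\theta>\kappa$.

\begin{defin}
Let $\tau\le\kappa<\theta$, with $\kappa$ inaccessible. We call $\kappa$ \emph{$(\tau,{<}\theta)$-compact} if an $\bL_{\tau,\tau}$-theory of size less than $\theta$ has a model whenever all its subsets of size less than $\kappa$ do.
\end{defin}

The next two lemmas are classical. The criterion in the first goes back to Galvin and Horn \cite{GH}.

\begin{lemma}\label{partition}
Let $\tau$ be regular and uncountable, and let $\cu$ be a family of nonempty subsets of $I$. If $\cu$ contains exactly one piece of each partition of $I$ into fewer than $\tau$ pieces, then $\cu$ is a $\tau$-complete ultrafilter.
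\end{lemma}

\begin{proof}
As $\emptyset\notin\cu$, we may allow empty pieces here. So $\cu$ contains exactly one of any two complementary sets. If $A\in\cu$ and $A\subseteq B$, the partition into $A$, $B\setminus A$ and $I\setminus B$ shows that $I\setminus B\notin\cu$, so $B\in\cu$. Given fewer than $\tau$ sets outside $\cu$, shrink them to disjoint sets with the same union. These are still outside $\cu$, so the complement of the union is in $\cu$.
\end{proof}

\begin{lemma}\label{filters}
Let $\kappa$ be inaccessible, $\theta>\kappa$ a strong limit, and $\tau\le\kappa$ regular and uncountable. Then $\kappa$ is $(\tau,{<}\theta)$-compact if and only if every $\kappa$-complete filter on a set of size less than $\theta$ extends to a $\tau$-complete ultrafilter.
\end{lemma}

\begin{proof}
Assume compactness, and let $\cf$ be such a filter on $I$. Take a constant $c$ and a predicate $R_A$ for each $A\subseteq I$. Consider the sentences $R_A(c)$ for $A\in\cf$, together with a sentence ``$R_A(c)$ holds for exactly one $A\in\pi$'' for each partition $\pi$ of $I$ into fewer than $\tau$ pieces. This theory has size less than $\theta$. Any fewer than $\kappa$ of its sentences hold in $I$, with $R_A=A$ and a suitable $c$. So it has a model, and Lemma~\ref{partition} applies to the family of nonempty $A$ for which $R_A(c)$ holds there.

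Conversely, let $T$ be an $\bL_{\tau,\tau}$-theory with $|T|<\theta$, and let $I$ be the poset of its subsets of size less than $\kappa$. Suppose that each $s\in I$ has a model $M_s$. As $|I|<\theta$, the cone filter extends to a $\tau$-complete ultrafilter $\cu$. \L o\'s's theorem holds for $\bL_{\tau,\tau}$ and $\tau$-complete ultrafilters \cite[\S4]{Kan}, so $\prod_\cu M_s\models T$.
\end{proof}

We turn to categories. Let $\lambda$ be regular. An object $B$ of $\cl$ is \emph{$\lambda$-presentable} if $\cl(B,-)$ preserves $\lambda$-directed colimits. The category $\cl$ is \emph{$\lambda$-accessible} if it has $\lambda$-directed colimits and a set of $\lambda$-presentable objects of which every object is such a colimit. We write $\Pres_\lambda\cl$ for a skeleton of the full subcategory of $\lambda$-presentable objects, and $|\Pres_\lambda\cl|$ for its number of morphisms. A functor between $\lambda$-accessible categories is \emph{$\lambda$-accessible} if it preserves $\lambda$-directed colimits.

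\begin{fact}[{\cite[1.16, 2.8]{AR}}]\label{catfact}
Let $\cl$ be $\lambda$-accessible and $\cb=\Pres_\lambda\cl$.
\begin{enumerate}
\item For regular $\nu$, a colimit of a diagram of size less than $\nu$ of $\nu$-presentable objects is $\nu$-presentable.
\item The functor $\cl\to\Set^{\cb^{\mathrm{op}}}$ given by $L\mapsto\cl(-,L)$ is full and faithful. In particular, $m$ is a monomorphism if $\cl(B,m)$ is injective for every $B\in\cb$.
\end{enumerate}
\end{fact}

\begin{defin}
Let $F:\ck\to\cl$ be a functor.
\begin{enumerate}
\item The \emph{powerful image} $\cp(F)$ is the full subcategory of $\cl$ on the objects that admit a monomorphism into some $FK$.
\item $\cp(F)$ is \emph{$\kappa$-preaccessible in $\cl$} if each of its objects is a $\kappa$-directed colimit in $\cl$ of objects of $\cp(F)$ that are $\kappa$-presentable in $\cl$.
\item For inaccessible $\delta$, we call $F$ \emph{$\delta$-bounded} if there is a regular $\lambda<\delta$ such that $F$ is $\lambda$-accessible, $|\Pres_\lambda\ck|$ and $|\Pres_\lambda\cl|$ are less than $\delta$, and $F$ takes $\lambda$-presentable objects to $\delta$-presentable ones.
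\end{enumerate}
\end{defin}

For the axioms of an AEC $\bK$, see \cite{Bal}. As usual, $\LS(\bK)$ is infinite and at least the size of the language. We regard $\bK$ as a category whose morphisms are the strong embeddings.

\begin{fact}[{\cite{Lie}}]\label{aecfact}
In an AEC $\bK$, directed colimits exist and are computed on underlying sets. For regular $\mu>\LS(\bK)$, the category $\bK$ is $\mu$-accessible, and its $\mu$-presentable objects are the models of size less than $\mu$.
\end{fact}

A \emph{pointed extension} of $M\in\bK$ is a pair $E=(f,a)$, where $f:M\to N$ and $a\in N$. A morphism $(f,a)\to(f',a')$ is a strong embedding $g$ with $gf=f'$ and $g(a)=a'$. For $n\ge1$, call $E$ and $E'$ \emph{$n$-equivalent} if there is a zigzag
\begin{equation}\label{zigzag}
E=E_0\to E_1\leftarrow E_2\to\cdots\leftarrow E_{2n}=E'.
\end{equation}
They have the same \emph{Galois type} if they are $n$-equivalent for some $n$. If $\bK$ has amalgamation, then $1$-equivalence is transitive, so $n=1$ suffices. The \emph{restriction} of $(f,a)$ to a strong submodel $X\le M$ is $(f|_X,a)$. Restriction preserves $n$-equivalence.

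\begin{defin}
An AEC is \emph{$({<}\kappa,\nu)$-tame} if two pointed extensions of a model $M$ with $|M|\le\nu$ have the same Galois type whenever their restrictions to every $X\le M$ with $|X|<\kappa$ do. It is \emph{$({<}\kappa,{<}\theta)$-tame} if this holds for all $\nu<\theta$.
\end{defin}

\section{Compactness and powerful images}\label{secimage}

Preaccessibility needs only the usual L\"owenheim--Skolem argument for accessible categories (compare \cite[2.11, 2.33]{AR}).

\begin{lemma}\label{ls}
Let $\cl$ be $\lambda$-accessible, let $\cb=\Pres_\lambda\cl$, and let $\nu>\lambda+|\cb|$ be inaccessible.
\begin{enumerate}
\item Every object $L$ is a $\nu$-directed colimit of $\nu$-presentable subobjects.
\item If $L$ is $\nu$-presentable, then $|\cl(B,L)|<\nu$ for all $B\in\cb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=\colim_{p\in P}B_p$, with $P$ $\lambda$-directed and $B_p\in\cb$. Call $Q\subseteq P$ \emph{closed} if $|Q|<\nu$, $Q$ is $\lambda$-directed, and any two morphisms $B\to B_p$ with $B\in\cb$ and $p\in Q$ that become equal in $L$ already become equal in $B_q$ for some $q\ge p$ in $Q$. Every subset of $P$ of size less than $\nu$ lies in a closed set: add the required upper bounds and indices $q$, and iterate $\lambda$ times. The size stays below $\nu$ by inaccessibility.

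The closed sets therefore form a $\nu$-directed family with union $P$, and $L$ is the colimit of the objects $L_Q=\colim_{p\in Q}B_p$. Each $L_Q$ is $\nu$-presentable. For $B\in\cb$, the set $\cl(B,L_Q)=\colim_{p\in Q}\cl(B,B_p)$ has size less than $\nu$, and it injects into $\cl(B,L)$ because $Q$ is closed. So $L_Q\to L$ is a monomorphism, which proves (1). If $L$ is $\nu$-presentable, it is a retract of some $L_Q$, and (2) follows.
\end{proof}

Some of the sets in the next proof may be empty. We therefore represent the elements of an ultraproduct $\prod_\cu X_i$ by families $(x_i)$ that are defined for $\cu$-almost all $i$.

\begin{thm}\label{image}
Let $\delta\le\kappa$ be inaccessible and let $F:\ck\to\cl$ be $\delta$-bounded.
\begin{enumerate}
\item $\cp(F)$ is $\kappa$-preaccessible in $\cl$.
\item There is an infinite $\sigma<\delta$ with the following property. If $(L_i)_{i\in I}$ is a $\kappa$-directed diagram in $\cp(F)$, and the cone filter of $I$ extends to a $\sigma^+$-complete ultrafilter $\cu$, then the colimit $L$ of the diagram in $\cl$ lies in $\cp(F)$.
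\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemma~\ref{ls}(1), since $\cp(F)$ is closed under subobjects.

For (2), let $\lambda$ witness that $F$ is $\delta$-bounded, and put $\ca=\Pres_\lambda\ck$ and $\cb=\Pres_\lambda\cl$. By Lemma~\ref{ls}(2) and the regularity of $\delta$, some infinite $\sigma<\delta$ bounds $|\ca|$ and all $|\cl(B,FA)|$ for $A\in\ca$ and $B\in\cb$.

Choose monomorphisms $m_i:L_i\to FK_i$, and write $K_i$ as the colimit of a $\lambda$-directed diagram $D_i:P_i\to\ca$. The product poset $P=\prod_iP_i$ is $\lambda$-directed. For $p\le q$ in $P$, the morphism $D_i(p_i\le q_i)$ is the same for almost all $i$, because $|\ca|\le\sigma$. Call it $D(p\le q)$. This defines a diagram $D:P\to\ca$. Let $K$ be its colimit in $\ck$.

For $B\in\cb$, the functor $H=\cl(B,F-)$ preserves $\lambda$-directed colimits. Hence
\[
HK\cong\colim_{p\in P}HD(p)\cong\colim_{p\in P}\prod\nolimits_\cu HD_i(p_i)\cong\prod\nolimits_\cu HK_i .
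\]
The second bijection is induced by the diagonal maps, which are onto because $|HD(p)|\le\sigma$. The third is induced by the colimit maps $HD_i(p_i)\to HK_i$. It is onto because we can choose, separately for each $i$, an index at which a given element of $HK_i$ is represented. It is injective because we can likewise choose an index at which two representatives of the same element agree.

Since $I$ is $\lambda$-directed, we now have maps
\[
\cl(B,L)\cong\colim_{i\in I}\cl(B,L_i)\to\prod\nolimits_\cu\cl(B,L_i)\to\prod\nolimits_\cu\cl(B,FK_i)\cong\cl(B,FK).
\]
The first arrow sends $B\to L_j$ to the family of composites $B\to L_j\to L_i$ for $i\ge j$. It is well defined because $\cu$ contains the cones. It is injective because two morphisms that agree in one $L_i$ agree in the colimit. The second arrow is induced by the $m_i$, so it is injective too. All these maps are natural in $B$. By Fact~\ref{catfact}(2), their composite comes from a monomorphism $L\to FK$.
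\end{proof}

\section{Powerful images and tameness}\label{sectame}

Following \cite[5.2]{LR}, we apply the closure property to the functor that forgets a witness to equality of types.

\begin{thm}\label{tame}
Let $\delta\le\kappa$ be inaccessible and let $\theta>\kappa$ be a strong limit. Suppose that the powerful image of every $\delta$-bounded functor is closed under $\kappa$-directed colimits of size less than $\theta$. Then every AEC $\bK$ with $\LS(\bK)<\delta$ is $({<}\kappa,{<}\theta)$-tame.
\end{thm}

\begin{proof}
Put $\sigma=\LS(\bK)$. Let $\cl$ be the category of triples $(M,E,E')$, where $E$ and $E'$ are pointed extensions of $M$. Let $\cz_n$ be the category of models $M$ equipped with a zigzag \eqref{zigzag}. In both, a morphism is a family of strong embeddings, one for each model in the diagram, that commutes with the given embeddings and preserves the points. Let $F_n:\cz_n\to\cl$ retain $M$ and the two ends of the zigzag.

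View these finite diagrams as many-sorted structures, with function symbols for the embeddings and constants for the points. Call a substructure strong if it is strong in each sort. Then $\cl$ and $\cz_n$ are AECs with L\"owenheim--Skolem number at most $\sigma$. For the L\"owenheim--Skolem axiom, alternately close a given set under the functions and constants and enlarge each sort to a strong submodel, and take the union after $\omega$ steps. The restricted embeddings are strong by coherence. The other axioms are inherited from $\bK$ sort by sort.

By Fact~\ref{aecfact}, $F_n$ is $\sigma^+$-accessible and preserves $\mu$-presentable objects for all regular $\mu>\sigma$. Also, $|\Pres_{\sigma^+}\cz_n|$ and $|\Pres_{\sigma^+}\cl|$ are at most $2^\sigma$. So $F_n$ is $\delta$-bounded.

A triple $(M,E,E')$ lies in $\cp(F_n)$ exactly when $E$ and $E'$ are $n$-equivalent. Indeed, a morphism $(M,E,E')\to F_nZ$ makes $Z$ a zigzag of pointed extensions of $M$, whose ends receive morphisms from $E$ and $E'$. Composing these with the first and last arrows of $Z$ gives a zigzag from $E$ to $E'$ of the same length. The converse is immediate.

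Now let $|M|<\theta$, and let $I$ be the poset of strong submodels of $M$ of size less than $\kappa$. It is $\kappa$-directed, and $|I|\le2^{|M|}<\theta$. Suppose that the restrictions of $E$ and $E'$ to each $X\in I$ have the same type. Then a single $n$ works for all $X$: otherwise, choose a counterexample $X_n$ for each $n$, and no $n$ works for an upper bound of the $X_n$. The triple $(M,E,E')$ is the colimit of its restrictions to the $X\in I$, all of which lie in $\cp(F_n)$. So it lies in $\cp(F_n)$ as well.
\end{proof}

\section{Tameness and compactness}\label{seccompact}

\begin{defin}
For an infinite cardinal $\sigma$, let $\bH_\sigma$ be the class of sets $M$ with an operation that assigns to each $x,y\in M$ a possibly empty subset $x*y\subseteq M$ of size at most $\sigma$. These are structures for the ternary relation $z\in x*y$. Put $M\le N$ if $M\subseteq N$ and, for all $x,y\in M$, the set $x*y$ is the same in $M$ and in $N$.
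\end{defin}

Thus the strong submodels are the subsets closed under $*$, and the strong embeddings are the injections $g$ with $g[x*y]=g(x)*g(y)$.

\begin{lemma}\label{class}
$\bH_\sigma$ is an AEC with amalgamation, and $\LS(\bH_\sigma)\le\sigma$.
\end{lemma}

\begin{proof}
Coherence and the chain axioms hold because $x*y$ never changes in a strong extension. The closure of a set $S$ under $*$ has size at most $|S|+\sigma$. To amalgamate $M\le N_0,N_1$, arrange that $N_0\cap N_1=M$. On $N_0\cup N_1$, compute $x*y$ in $N_e$ if $x,y\in N_e$, and let $x*y$ be empty otherwise.
\end{proof}

\begin{thm}\label{compact}
Let $\sigma<\kappa$ be infinite cardinals, and let $\cf$ be a $\kappa$-complete filter on an infinite set $I$. If $\bH_\sigma$ is $({<}\kappa,2^{|I|})$-tame, then $\cf$ extends to a $\sigma^+$-complete ultrafilter.
\end{thm}

\begin{proof}
Call $A\subseteq I$ \emph{positive} if $I\setminus A\notin\cf$. Let $M$ be the set of partitions of $I$ into at most $\sigma$ pieces, so $|M|\le2^{|I|}$. We make $M$ a model by letting all products be empty.

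For $\pi\in M$, let $V_\pi$ be the set of finite sets of positive pieces of $\pi$. If $\pi$ refines $\rho\in M$ and $v\in V_\pi$, let $v/\rho\in V_\rho$ consist of the pieces of $\rho$ that contain an odd number of members of $v$. The map $v\mapsto v/\rho$ preserves symmetric differences and the parity of $|v|$. Take a new point $a$, and for $e=0,1$ form the disjoint union
\[
N_e=M\sqcup\{a\}\sqcup\{(\pi,v):\pi\in M,\ v\in V_\pi,\ |v|\equiv e \bmod 2\}.
\]
Its products are
\[
a*\pi=\{(\pi,v):v\in V_\pi,\ |v|\equiv e\bmod 2\},
\qquad
(\pi,v)*\rho=\{(\rho,v/\rho)\}\ \text{ if $\pi$ refines $\rho$},
\]
and all the others are empty. Then $N_e\in\bH_\sigma$ and $M\le N_e$.

\medskip
\emph{The point $a$ has the same type over $M$ in $N_0$ and in $N_1$.} By tameness, it is enough to check this over each $X\subseteq M$ with $|X|<\kappa$. The partitions in $X$ have fewer than $\kappa$ pieces in all, so some $i\in I$ lies in none of their non-positive pieces. Write $\pi(i)$ for the piece of $\pi$ that contains $i$. The closure of $X\cup\{a\}$ in $N_e$ consists of $X$, $a$, and the pairs $(\pi,v)$ with $\pi\in X$. The map that fixes $X\cup\{a\}$ and sends
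\[
(\pi,v)\longmapsto(\pi,\,v\mathbin{\triangle}\{\pi(i)\})
\]
is a bijection between these two closures. It is an isomorphism, because $\{\pi(i)\}/\rho=\{\rho(i)\}$ whenever $\pi$ refines $\rho$. So the types over $X$ agree.

\medskip
\emph{Equality of the types gives a coherent choice of finite sets.} By amalgamation, there are strong embeddings $g_e:N_e\to N$ that agree on $M\cup\{a\}$. They carry the two versions of $a*\pi$ onto the same set. So for each $\pi\in M$ there is a unique $v_\pi\in V_\pi$ of odd size with
\[
g_0(\pi,\emptyset)=g_1(\pi,v_\pi).
\]
If $\pi$ refines $\rho$, multiplying on the right by $g_0(\rho)=g_1(\rho)$ gives $g_0(\rho,\emptyset)=g_1(\rho,v_\pi/\rho)$. Hence
\begin{equation}\label{coherent}
v_\rho=v_\pi/\rho .
\end{equation}

\medskip
\emph{The coherent choice gives an ultrafilter.} Call $A\subseteq I$ \emph{odd} if $A\in v_\rho$, where $\rho=\{A,I\setminus A\}\setminus\{\emptyset\}$. Then $I$ is odd, and every odd set is positive. By \eqref{coherent}, a union of pieces of $\pi\in M$ is odd exactly when it contains an odd number of members of $v_\pi$. In particular, $v_\pi$ is the set of odd pieces of $\pi$. Any family of at most $\sigma$ disjoint nonempty sets is part of a partition in $M$, so:
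\begin{enumerate}
\item[(a)] if an odd set is partitioned into at most $\sigma$ pieces, then some piece is odd;
\item[(b)] there is no infinite family of disjoint odd sets.
\end{enumerate}

Some odd set $A$ does not have two disjoint odd subsets. Otherwise, starting from $A_0=I$, we could choose disjoint odd sets $A_{n+1},B_n\subseteq A_n$ for all $n$, and the $B_n$ would contradict (b). Put
\[
\cu=\{B\subseteq I: A\cap B\text{ is odd}\}.
\]
Each $\pi\in M$ has at least one piece in $\cu$ by (a), and at most one by the choice of $A$. By Lemma~\ref{partition}, $\cu$ is a $\sigma^+$-complete ultrafilter. Its members are positive, so it extends $\cf$.
\end{proof}

\section{The characterization theorem}\label{secmain}

\begin{thm}\label{main}
Let $\delta\le\kappa$ be inaccessible, and let $\theta$ be a $\kappa$-closed strong limit cardinal. The following are equivalent.
\begin{enumerate}
\item $\kappa$ is $(\sigma^+,{<}\theta)$-compact for every infinite $\sigma<\delta$.
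\item For every $\delta$-bounded $F:\ck\to\cl$, the powerful image $\cp(F)$ is $\kappa$-preaccessible in $\cl$ and closed under $\kappa$-directed colimits of size less than $\theta$.
\item Every AEC $\bK$ with $\LS(\bK)<\delta$ is $({<}\kappa,{<}\theta)$-tame.
\item Every AEC $\bK$ with amalgamation and $\LS(\bK)<\delta$ is $({<}\kappa,{<}\theta)$-tame.
\end{enumerate}
These conditions follow from
\begin{enumerate}
\item[$(1^*)$] $\kappa$ is $(\delta,{<}\theta)$-compact.
\end{enumerate}
They are equivalent to $(1^*)$ if $\delta$ is measurable or is not a limit of measurables.
\end{thm}

\begin{proof}
By Lemma~\ref{filters}, (1) says that every $\kappa$-complete filter $\cf$ on a set of size less than $\theta$ extends, for each infinite $\sigma<\delta$, to a $\sigma^+$-complete ultrafilter. So Theorem~\ref{image} gives $(1)\Rightarrow(2)$. Theorem~\ref{tame} gives $(2)\Rightarrow(3)$. Lemma~\ref{class} and Theorem~\ref{compact} give $(4)\Rightarrow(1)$, since $\theta$ is a strong limit and filters on finite sets extend to principal ultrafilters. The implications $(3)\Rightarrow(4)$ and $(1^*)\Rightarrow(1)$ are trivial.

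For the last assertion, assume (1). We must extend a filter $\cf$ as above to a $\delta$-complete ultrafilter.

If $\delta$ is not a limit of measurables, take an infinite $\sigma<\delta$ with no measurable strictly between $\sigma$ and $\delta$, and a $\sigma^+$-complete ultrafilter $\cu\supseteq\cf$. Suppose that some partition has no piece in $\cu$, and take one of least size $\tau$. Then $\tau>\sigma$, and $\cu$ induces a nonprincipal $\tau$-complete ultrafilter on the set of pieces. So $\tau$ is measurable, and $\tau\ge\delta$. Thus $\cu$ is $\delta$-complete.

If $\delta$ is measurable, we use the argument of Menas \cite{Men}. Let $\cw$ be a nonprincipal $\delta$-complete ultrafilter on $\delta$. For $\alpha<\delta$, choose an $(|\alpha|+\aleph_0)^+$-complete ultrafilter $\cu_\alpha\supseteq\cf$. The sets that belong to $\cu_\alpha$ for $\cw$-almost all $\alpha$ form an ultrafilter $\cu\supseteq\cf$. Given $\beta<\delta$ members of $\cu$, for almost all $\alpha$ we have both that $\alpha\ge\beta$ and that all these sets lie in $\cu_\alpha$. So their intersection lies in $\cu$.
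\end{proof}

\begin{remark}\label{compare}
We compare this with the wording of \cite[Theorem 5.3]{BL}.
\begin{enumerate}
\item The functors there are $\lambda$-accessible and preserve $\mu_\cl$-presentable objects, where $\mu_\cl<\delta$. The regular cardinal $\mu_\cl$, computed at $\lambda$ as in \cite[3.1]{BTR}, is at least $\lambda+|\Pres_\lambda\cl|$, and it is below $\delta$ whenever that sum is. Such a functor is $\delta$-bounded once we add the hypothesis $|\Pres_\lambda\ck|<\delta$. The functors $F_n$ of Theorem~\ref{tame} are of this form, with $\lambda=\sigma^+$. So Theorem~\ref{main} holds with either class of functors.
\item The inclusion of $\cp(F)$ in $\cl$ is there called ``strongly $\kappa$-accessible''. The phrase is not defined in \cite{BL}, and we take it to mean the $\kappa$-preaccessibility proved in \cite[Theorem 3.3]{BL}. Its usual meaning would include closure under \emph{all} $\kappa$-directed colimits, which would make the condition independent of $\theta$. That version is the case $\theta=\infty$ of Theorem~\ref{main}, for which our proofs need no change.
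\item The compactness condition there is $(1^*)$. Theorem~\ref{main} characterizes this condition even when $\delta$ is a non-measurable limit of measurables. If $\delta=\kappa$, then $(1^*)$ fails, because extending the filter of co-bounded subsets of $\kappa$ would make $\kappa$ measurable. If $\delta<\kappa$, let $\delta'\le\kappa$ be the next inaccessible. There is no measurable in $[\delta,\delta')$, so $\delta$-complete ultrafilters are $\delta'$-complete. Hence $(1^*)$ is equivalent to (1)--(4) with $\delta'$ in place of $\delta$.
\end{enumerate}
\end{remark}

\section{Further considerations}\label{secfurther}

The following examples show that neither correction can be dropped.

\begin{example}\label{exdomain}
Let $\ck$ be the poset of subsets of $\kappa$, and let $F:\ck\to\Set$ be the inclusion. For every regular $\mu$, the $\mu$-presentable objects of $\ck$ are the subsets of size less than $\mu$. So $F$ is $\aleph_0$-accessible and preserves $\mu$-presentable objects for every regular $\mu$, and $\mu_{\Set}=\aleph_1<\delta$. But $\cp(F)$ consists of the sets of size at most $\kappa$. It does not contain $\kappa^+$, which is the colimit of a $\kappa$-directed chain of $\kappa^+<\theta$ such sets. Thus, without a bound on $\ck$, condition (2) fails for all $\delta$, $\kappa$ and $\theta$ as in Theorem~\ref{main}.
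\end{example}

\begin{example}\label{exalmost}
Suppose that there is an inaccessible limit of strongly compact cardinals, and let $\delta=\kappa$ be the least one. For each $\sigma<\kappa$ there is a strongly compact cardinal between $\sigma$ and $\kappa$, so (1) holds for every $\theta$. The limits of strongly compact cardinals below $\kappa$ form a club with no inaccessible member. So $\kappa$ is not Mahlo, hence not measurable, and $(1^*)$ fails by Remark~\ref{compare}(3).
\end{example}

Finally, Theorem~\ref{compact} uses no cardinal arithmetic. The proof in \cite{BU} takes a common refinement of countably many partitions, and for this it assumes $\sigma^{\aleph_0}=\sigma$. We need only a countable disjoint family of sets. Consequently, let $\kappa$ be any uncountable cardinal such that every AEC with amalgamation and L\"owenheim--Skolem number below $\kappa$ is $({<}\kappa,\nu)$-tame for all $\nu$. Then every $\kappa$-complete filter extends to a $\sigma^+$-complete ultrafilter for each $\sigma<\kappa$, so $\kappa$ is almost strongly compact. In \cite{BU} almost strong compactness is obtained under the further hypothesis that $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$.

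\end{document}
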